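\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Cantor sets whose projections are cells]{The existence of Cantor sets all of whose projections are cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 54F45, 52A30}
\keywords{Cantor set, projection, cell, Venetian blind}

\begin{document}

\begin{abstract}
We answer a question of Cobb by constructing a Cantor set in $\R^n$ whose projections onto all proper subspaces are cells. The cells are Lipschitz domains, and we show that they cannot be made $C^1$.
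\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$. A \emph{shadow} of a set in $\R^n$ is its orthogonal projection onto a subspace $V$ with $0<\dim V<n$. The purpose of this paper is to show that a Cantor set can have precisely the same shadows as a solid body, and that all of its shadows can be cells, that is, homeomorphic to closed balls. Two examples in $\R^3$ give the flavor of the results.

\begin{enumerate}
\item \emph{There is a Cantor set of finite area whose shadow on every plane is a closed topological disc, as close to the unit disc as we wish.}
\item \emph{A solid torus can be dented by an arbitrarily small amount, with the curvature of its boundary staying bounded, so that some Cantor subset meets every line that meets the solid.}
\end{enumerate}

\begin{remark}
Neither example has an exceptional direction or an exceptional null set of lines. This matters, since adding or deleting a single point can stop a set from being a cell.
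\end{remark}

\subsection{History}\label{sec:history}

Antoine \cite{antoine} found a planar Cantor set with the same shadows as a regular hexagon. Borsuk \cite{borsuk} constructed a Cantor set in $\R^n$ all of whose shadows have interior points.

Cobb \cite[Theorem 3]{cobb} proved that Antoine's example has no convex analogue in higher dimensions: for $n\ge3$, the projections of a Cantor set onto hyperplanes cannot all be convex bodies. This obstruction was developed further in \cite{dgw, bcd}. Cobb then asked \cite[p.~126]{cobb}:
\begin{quote}
``Could there be Cantor sets all of whose projections are connected, or even cells?''
\end{quote}

Connected shadows are known to be possible. Glaser \cite{glaser} had constructed a tame topological sphere in $\R^n$ with the same shadows as one of its Cantor subsets. Frolkina \cite{frolkina} showed that there is an Antoine's necklace in $\R^3$ whose planar shadows are connected and one-dimensional. These are the closest results to ours. Neither asserts that the shadows are cells, and to our knowledge this part of Cobb's question has remained open for every $n\ge3$.

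There is also a measure-theoretic literature on prescribed projections, which includes Falconer's digital sundial \cite{falconer} and its nonlinear versions \cite{cmt, cfmmt}. There the projections are prescribed up to null sets, so their topology is not controlled.

\subsection{Cells}

We use the following notation. A \emph{Cantor set} is a non-empty compact, perfect, totally disconnected set. We write $\pi_V$ for the orthogonal projection onto $V$, and $G(n,m)$ for the space of $m$-dimensional subspaces of $\R^n$, with its invariant measure. The open $r$-neighborhood of a point or set $S$ is $B(S,r)$, and $\cH^{n-1}$ is Hausdorff measure. The constants implicit in $\lesssim$ depend only on $n$.

Our main theorem answers Cobb's question in all dimensions.

\begin{theorem}[Cantor sets with cells as shadows]\label{thm:cells}
Let $n\ge2$ and $0<\eps<1$. There is a Cantor set $C\subset\R^n$ with $\cH^{n-1}(C)<\infty$ such that, for every subspace $V$ with $0<\dim V<n$,
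\begin{equation}\label{eq:star}
\pi_V(C)=\{ru:\ u\in V,\ |u|=1,\ 0\le r\le\rho_V(u)\},
\end{equation}
where $\rho_V$ is an $\eps$-Lipschitz function with values in $[1-\eps,1]$. In particular, $\pi_V(C)$ is a cell of dimension $\dim V$.
\end{theorem}

The last statement holds because $y\mapsto\rho_V(y/|y|)\,y$, extended by $0$ at the origin, maps the closed unit ball of $V$ homeomorphically onto the set \eqref{eq:star}.

\subsection{Other solids}

The ball can be replaced by any smooth solid. By a \emph{domain} of class $C^1$, $C^{1,1}$ or $C^2$ we mean a non-empty compact full-dimensional submanifold with boundary of that class.

\begin{theorem}[Cantor sets with the shadows of a solid]\label{thm:solids}
Let $g_0\in C^2(\R^n)$. Suppose that $X_0=\{g_0\le0\}$ is compact and non-empty, and that $\nabla g_0\ne0$ on $\{g_0=0\}$. For every $\eps>0$ there is a $C^{1,1}$ function $\varphi$, with $0\le\varphi\le\eps$ and $|\nabla\varphi|\le\eps$, such that:
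\begin{enumerate}
\item $X=\{g_0+\varphi\le0\}$ is a $C^{1,1}$ domain;
\item there is a Cantor set $C\subset X$, with $\cH^{n-1}(C)<\infty$, that meets every line that meets $X$.
\end{enumerate}
The Lipschitz constant of $\nabla\varphi$ is bounded independently of $\eps$.
\end{theorem}

The sets $C$ and $X$ have the same shadows. Indeed, a fiber of $\pi_V$ that meets $X$ contains a line that meets $X$.

\subsection{Sharpness of the results}

The size of $C$ is optimal in the sense that $\cH^{n-1}(C)$ must be positive, because projections do not increase $\cH^{n-1}$. The regularity of $X$ is also optimal: no $C^2$ domain has the same shadows as a Cantor set (Proposition~\ref{prop:C2}).

Next we consider the regularity of the shadows. A non-empty compact set $D\subset\R^m$ is a \emph{Lipschitz domain} if near each boundary point, in suitable linear coordinates, it consists of the points on or below the graph of a Lipschitz function. We call $p\in\partial D$ an \emph{inward corner} if there is no $\nu\ne0$ such that
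\begin{equation}\label{eq:normal}
\langle\nu,q-p\rangle\le o(|q-p|)\qquad\text{as $q\to p$ in $D$.}
\end{equation}
Convex bodies and $C^1$ domains are Lipschitz domains without inward corners. A \emph{Lipschitz submanifold} of dimension $k<m$ is a topological $k$-manifold in $\R^m$, possibly with boundary, that is locally contained in the graph of a Lipschitz map on a $k$-plane.

\begin{theorem}\label{thm:sharp}
Let $2\le m<n$, and let $K\subset\R^n$ be a compact set that contains no arc. Then for almost every $V\in G(n,m)$, the shadow $\pi_V(K)$ is
\begin{enumerate}
\item not a Lipschitz domain without inward corners;
\item not a Lipschitz submanifold of any dimension $1\le k<m$.
\end{enumerate}
\end{theorem}

Part (1) contains Cobb's theorem on convex shadows. The sets \eqref{eq:star} are Lipschitz domains, so we obtain a complete answer for Lipschitz and for $C^1$ cells.

\begin{corollary}
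Let $1\le k\le m<n$. There is a Cantor set in $\R^n$ whose projections onto all $m$-planes are Lipschitz $k$-cells if and only if $k=m$. If $m\ge2$, there is no Cantor set for which they are all $C^1$ cells.
\end{corollary}

Here a Lipschitz cell is a cell that is a Lipschitz domain or a Lipschitz submanifold.

\begin{remark}
We do not settle the case of cells of dimension $k<m$ with no regularity at all. For example, we do not know whether all planar shadows of a Cantor set in $\R^3$ can be arcs.
\end{remark}

\section{Main ideas of the proof of Theorems \ref{thm:cells} and \ref{thm:solids}}

Our method comes from the work of Chang and Cs\"ornyei \cite{cc} on moving rectifiable sets in small area. They replace a segment by a zigzag that is good for one direction, then replace its pieces by zigzags that are good for another direction, and so on. Their small neighborhood lemma ensures that a sufficiently fine zigzag keeps what the earlier ones have gained. We use this scheme twice: for the lines that enter the solid, and for the lines that only touch it.

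\subsection{The first key idea}

A line that enters the interior of $X$ can be stopped by a piece of hypersurface with some room around it. We cut such a piece into slightly overlapping slats and move them to different heights. This Venetian blind stops the same transversal lines as the original piece. We then iterate, making each blind so fine that it does not close the gaps opened earlier. The overlaps can be made summable, so the limit has finite area.

\subsection{The second key idea}

A line that touches $X$ at a single point forces that point into $C$. So we have to change the boundary of $X$ until such points form a totally disconnected set. For a function $g$, write
\[
\Delta_vg(x)=g(x+v)+g(x-v)-2g(x).
\]

\begin{lemma}\label{lem:min}
Let $g$ be continuous, let $X=\{g\le0\}$ be compact, and let $P\subset\R^n$. Suppose that for each $x\in X\setminus P$ we have $\Delta_vg(x)<0$ for all sufficiently small $v\ne0$. Then every line that meets $X$ meets $X\cap P$.
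\end{lemma}

\begin{proof}
On such a line, $g$ attains its minimum at a point $x\in X$. Then $\Delta_vg(x)\ge0$ for every $v$ parallel to the line, so $x\in P$.
\end{proof}

We therefore want $g$ to be strictly concave along a system of walls that cut space into small pieces. Informally, we gain one direction at a time.

Add to $g$ a function of $\langle x,\nu\rangle$ whose second derivative is very negative on short intervals and slightly positive elsewhere. This makes $g$ concave in the direction $\nu$ inside some thin slabs. Now replace a hyperplane in one of these slabs by a zigzag whose faces lie in slabs belonging to $n$ further directions. If the zigzag is fine enough, it stays inside the first slab, so each face has gained a second direction. After $n-1$ rounds we have a wall on which $g$ is strictly concave.

In the last round, $n-1$ directions are in use on each face and $n$ more are needed, so $2n-1$ directions suffice. If the slabs of each direction are dense, then all these zigzags are present at once. The iteration can then be written as a single formula, \eqref{eq:Phi}, and the proof will use only that formula.

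\subsection{Combining the key ideas}

The second idea and Lemma~\ref{lem:min} already give a totally disconnected compact set with the same shadows as $X$, but this set has positive volume. To obtain finite area, we keep only the part of $P$ that lies on $\partial X$. By concavity, a line through any other boundary point enters the interior of $X$ close to that point. We stop it there with a Venetian blind.

\section{Preliminaries}

\subsection{Totally disconnected sets}

We use the following case of the sum theorem of dimension theory \cite[Chapter II]{hw}: \emph{a compact metric space that is a countable union of totally disconnected compact sets is totally disconnected.}

\begin{lemma}\label{lem:perfect}
Let $X$ be a $C^1$ domain, and let $C'\subset X$ be non-empty, compact and totally disconnected. Then there is a Cantor set $C$ with $C'\subset C\subset X$ and $\cH^{n-1}(C\setminus C')=0$.
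\end{lemma}

\begin{proof}
Let $x_1,x_2,\dots$ be the isolated points of $C'$. Each $x_j$ is an endpoint of a segment in $X$ of length at most $1/j$. Add to $C'$ the middle-thirds Cantor set of each of these segments. The result is compact and perfect, and it is totally disconnected by the sum theorem.
\end{proof}

\subsection{Coverings and level sets}

Let $Y$ be compact with $\cH^{n-1}(Y)<\infty$, and let $\delta>0$. By the definition of Hausdorff measure, $Y$ can be covered by finitely many open balls $B(x_k,r_k)$, with $x_k\in Y$ and with the $r_k$ as small as we wish, such that
\begin{equation}\label{eq:cover}
\sum_kr_k^{n-1}\lesssim\cH^{n-1}(Y)+\delta.
\end{equation}

\begin{lemma}\label{lem:level}
Let $g\in C^1(\R^n)$, and suppose that $\Sigma=\{g=0\}$ is compact and $\nabla g\ne0$ on $\Sigma$. There is an $r_0>0$ such that
\[
\cH^{n-1}\big(\{g=\tau\}\cap B(x,r)\big)\lesssim r^{n-1}
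\]
for all $x\in\Sigma$, $0<r\le r_0$ and $\tau\in\R$.
\end{lemma}

\begin{proof}
Choose $r_0$ so that $|\nabla g-\nabla g(x)|\le|\nabla g(x)|/2$ on $B(x,r_0)$ for every $x\in\Sigma$. Put $\nu=\nabla g(x)/|\nabla g(x)|$. If $x',x''\in B(x,r_0)$ and $g(x')=g(x'')$, the mean value theorem gives $|\langle x'-x'',\nu\rangle|\le|x'-x''|/2$. Thus the projection onto $\nu^\perp$ is injective on $\{g=\tau\}\cap B(x,r)$ and has a $2$-Lipschitz inverse.
\end{proof}

\section{Venetian blinds}\label{sec:blinds}

In this section we prove the following proposition. Apart from the measure estimate, it is essentially Borsuk's theorem \cite{borsuk}.

\begin{proposition}\label{prop:blind}
Let $Y\subset\R^n$ be compact with $\cH^{n-1}(Y)<\infty$, and let $\delta>0$. There is a totally disconnected compact set $Y'\subset B(Y,\delta)$ that meets every line that meets $Y$, and satisfies
\[
\cH^{n-1}(Y')\lesssim\cH^{n-1}(Y)+\delta.
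\]
\end{proposition}

\subsection{Basic blind}

A \emph{slat} of side $s$ and height $z$ is a set $Q\times\{z\}$, where $Q\subset\R^{n-1}$ is a closed axis-parallel cube of side $s$. A line is \emph{steep} if it has a direction vector $(w,1)$ with $|w_i|\le1$ for all $i$.

Fix a slat $S$ of side $s$, an \emph{overlap} $0<\eta\le1$, and an integer $N$, called the \emph{fineness}. Divide $S$ into $N^{n-1}$ slats of side $s/N$. Enlarge each of them about its center by the factor $1+\eta$, and raise each by some amount between $0$ and $\eta s/(2N)$. The resulting slats form a \emph{basic blind} for $S$. It has three properties.
\begin{itemize}
\item Every steep line that meets $S$ meets the blind. Indeed, while the line rises by at most $\eta s/(2N)$, each of its other coordinates changes by at most $\eta s/(2N)$, which is the margin we added.
\item The blind lies within distance $\sqrt n\,s/N$ of $S$.
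\item The sum of the areas of its slats is $(1+\eta)^{n-1}s^{n-1}$, whatever the fineness.
\end{itemize}

\subsection{Iterating the basic blind}

Let $\cS_0$ consist of the slat $[-2,2]^{n-1}\times\{0\}$, and put $s_0=4$ and $\delta_0=1$. Suppose that we have chosen $\delta_{j-1}>0$ and a finite family $\cS_{j-1}$ of slats of side $s_{j-1}$.

Replace each slat by a basic blind with overlap $2^{-j}$. Use a common fineness $N_j\ge4$, so large that the new slats lie within distance $\delta_{j-1}/2$ of the old ones. Choose the heights of all the new slats to be distinct. This defines a family $\cS_j$ of pairwise disjoint slats of side $s_j\le s_{j-1}/2$. Finally, choose $0<\delta_j\le\min(s_j,\delta_{j-1}/2)$ so small that the closed $\delta_j$-neighborhoods of these slats are pairwise disjoint.

Let $U_j$ be the union of these neighborhoods. Then $U_j\subset U_{j-1}$, and we put $Z_0=\bigcap_jU_j$. The components of $U_j$ have diameter $\lesssim s_j$, so $Z_0$ is totally disconnected. Moreover,
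\[
\#\cS_j\cdot s_j^{n-1}=4^{n-1}\prod_{i=1}^j(1+2^{-i})^{n-1}\lesssim1,
\]
so $\cH^{n-1}(Z_0)\lesssim1$. A steep line that meets the unit ball meets the slat in $\cS_0$. Hence it meets every $U_j$, and by compactness it meets $Z_0$.

\subsection{Proof of Proposition \ref{prop:blind}}

Every line becomes steep after one of the $n$ cyclic permutations of the coordinates. Let $Z$ be the union of the $n$ corresponding copies of $Z_0$. It is compact and totally disconnected, it has $\cH^{n-1}(Z)\lesssim1$, and it meets every line that meets the unit ball.

Cover $Y$ as in \eqref{eq:cover}, with radii so small that $x_k+r_kZ\subset B(Y,\delta)$ for all $k$. Then $Y'=\bigcup_k(x_k+r_kZ)$ has all the required properties. \qed

\section{A function that is concave off a totally disconnected set}\label{sec:concave}

\begin{proposition}\label{prop:Phi}
There are a non-empty closed set $P\subset\R^n$, all of whose compact subsets are totally disconnected, and a bounded function $\Phi\ge0$ with bounded Lipschitz gradient, such that
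\begin{equation}\label{eq:concave}
\Delta_v\Phi(x)\le-|v|^2
\end{equation}
whenever the segment $[x-v,x+v]$ is disjoint from $P$.
\end{proposition}

In the plane, non-convex functions that are locally convex outside a totally disconnected closed set were constructed by Pokorn\'y and Rmoutil \cite{pr}. The counting argument below resembles the one in Kolmogorov's superposition theorem \cite{kolmogorov}.

\subsection{Choosing the directions and the slabs}

Put $N=2n-1$. Choose unit vectors $\nu_1,\dots,\nu_N$, any $n$ of which are linearly independent. There is a $\lambda\in(0,1]$ such that
\begin{equation}\label{eq:lambda}
\sum_{i\in I}\langle w,\nu_i\rangle^2\ge\lambda
\end{equation}
for every unit vector $w$ and every set $I$ of $n$ indices. Put $\theta=\lambda/(2N)$.

Let $F\subset\R$ be a closed, nowhere dense, $1$-periodic set such that $[0,1]\setminus F$ has measure $\theta$. The function $\theta-\mathbf 1_{\R\setminus F}$ is bounded and has mean zero over a period. Hence there is a $1$-periodic $C^{1,1}$ function $f\ge0$ with
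\[
f''=\theta-\mathbf 1_{\R\setminus F}\qquad\text{almost everywhere.}
\]
We define
\begin{equation}\label{eq:Phi}
\Phi(x)=\frac2\lambda\sum_{i=1}^Nf(\langle x,\nu_i\rangle),
\end{equation}
\[
P=\{x:\ \langle x,\nu_i\rangle\in F\text{ for at least $n$ indices }i\}.
\]

\subsection{Proof of Proposition \ref{prop:Phi}}

Clearly $\Phi$ is bounded and non-negative, and $\nabla\Phi$ is bounded and Lipschitz. The set $P$ is a finite union of images of $F^n$ under invertible linear maps. Each image is closed and totally disconnected. By the sum theorem, so is every compact subset of $P$.

Let $w$ be a unit vector. The function $t\mapsto\Phi(x+tw)$ is $C^{1,1}$, and for almost every $t$ its second derivative is
\[
\frac2\lambda\sum_{i=1}^N\big(\theta-\mathbf 1_{\R\setminus F}(\langle x+tw,\nu_i\rangle)\big)\langle w,\nu_i\rangle^2 .
\]
(The terms with $\langle w,\nu_i\rangle=0$ come from constant functions of $t$.) If $x+tw\notin P$, then at least $N-(n-1)=n$ of the numbers $\langle x+tw,\nu_i\rangle$ lie outside $F$. By \eqref{eq:lambda}, the sum above is then at most $\frac2\lambda(N\theta-\lambda)=-1$. Integrating twice gives \eqref{eq:concave}. \qed

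\section{Cantor sets with the shadows of a solid}\label{sec:main}

We prove Theorem~\ref{thm:solids} in the next three subsections, and then deduce Theorem~\ref{thm:cells}.

\subsection{The solid}

By compactness we may assume that $\eps$ is so small that $\min g_0<-\eps$ and that $|\nabla g_0|>\eps$ on $\{-\eps\le g_0\le0\}$. Let $M$ be an upper bound for the operator norm of the Hessian of $g_0$ on the closed $1$-neighborhood of $X_0$. For $h>0$, put
\[
\varphi(x)=(M+1)h^2\,\Phi(x/h),\qquad g=g_0+\varphi,\qquad X=\{g\le0\}.
\]
The Lipschitz constant of $\nabla\varphi$ does not depend on $h$. Fix $h$ so small that $0\le\varphi\le\eps$ and $|\nabla\varphi|\le\eps$.

Then $X$ is a non-empty compact subset of $X_0$. On $\{g=0\}$ we have $-\eps\le g_0\le0$, and hence $\nabla g\ne0$. So $X$ is a $C^{1,1}$ domain with boundary $\{g=0\}$ and interior $\{g<0\}$. Write $P_h=hP$. By \eqref{eq:concave} and the choice of $M$,
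\begin{equation}\label{eq:g}
\Delta_vg(x)\le-|v|^2\quad\text{if }x\in X,\ |v|\le1,\ [x-v,x+v]\cap P_h=\emptyset .
\end{equation}

\subsection{Stopping the lines through $\partial X\setminus P_h$}

We cover $\partial X\setminus P_h$ by the compact sets
\begin{align*}
H_1&=\{x\in\partial X:\ \dist(x,P_h)\ge1/2\},\\
H_j&=\{x\in\partial X:\ 2^{-j}\le\dist(x,P_h)\le2^{1-j}\}\qquad(j\ge2).
\end{align*}
Empty ones are ignored. No point belongs to more than two of these sets, so
\begin{equation}\label{eq:sumH}
\sum_j\cH^{n-1}(H_j)\le2\,\cH^{n-1}(\partial X)<\infty .
\end{equation}

Fix $j$, and let $r_0$ be given by Lemma~\ref{lem:level}. Cover $H_j$ as in \eqref{eq:cover}, with $\delta=2^{-j}$ and with radii at most $r_0$. Choose $0<t_j<2^{-j}$ so small that these balls also cover the closed $t_j$-neighborhood of $H_j$. Put
\[
Y_j=\{x:\ g(x)=-t_j^2/2,\ \dist(x,H_j)\le t_j\}.
\]
This is a compact subset of the interior of $X$. By Lemma~\ref{lem:level},
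\[
\cH^{n-1}(Y_j)\lesssim\cH^{n-1}(H_j)+2^{-j}.
\]

Every line that meets $H_j$ meets $Y_j$. To see this, let the line pass through $x\in H_j$, and let $v$ be a vector of length $t_j$ parallel to it. The segment $[x-v,x+v]$ misses $P_h$, and $g(x)=0$. By \eqref{eq:g}, one of the values $g(x\pm v)$ is at most $-t_j^2/2$. So $g$ takes the value $-t_j^2/2$ on the segment.

Now apply Proposition~\ref{prop:blind} to $Y_j$, with $\delta\le2^{-j}$ so small that $B(Y_j,\delta)\subset X$. We obtain a totally disconnected compact set $C_j\subset X\cap B(H_j,2^{1-j})$. It meets every line that meets $H_j$, and
\begin{equation}\label{eq:Cj}
\cH^{n-1}(C_j)\lesssim\cH^{n-1}(H_j)+2^{-j}.
\end{equation}

\subsection{The Cantor set}

Let
\[
C'=(\partial X\cap P_h)\cup\bigcup_{j\ge1}C_j .
\]
For $j\ge2$, each point of $C_j$ is within $2^{2-j}$ of both $\partial X$ and $P_h$. Thus any limit of points $x_j\in C_j$, as $j\to\infty$ along a subsequence, lies in $\partial X\cap P_h$. Hence $C'$ is compact, and by the sum theorem it is totally disconnected. By \eqref{eq:sumH} and \eqref{eq:Cj}, we have $\cH^{n-1}(C')<\infty$.

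A line that meets $X$ must meet $\partial X$. So it meets either $\partial X\cap P_h$ or some $H_j$, and in both cases it meets $C'$. Enlarging $C'$ by Lemma~\ref{lem:perfect} completes the proof of Theorem~\ref{thm:solids}. \qed

\subsection{Proof of Theorem \ref{thm:cells}}

Apply Theorem~\ref{thm:solids} to $g_0(x)=|x|^2-1$, with $\delta=\min(\eps/2,1/4)$ in place of $\eps$. Then $\pi_V(C)=\pi_V(X)$. By Pythagoras' theorem,
\[
\pi_V(X)=\{y\in V:\ |y|^2+\varphi_V(y)\le1\},
\]
where
\[
\varphi_V(y)=\min_{w\in V^\perp}\big(|w|^2+\varphi(y+w)\big).
\]
We have $0\le\varphi_V\le\delta$. Being an infimum of $\delta$-Lipschitz functions, $\varphi_V$ is $\delta$-Lipschitz.

For a unit vector $u\in V$, let $f_u(r)=r^2+\varphi_V(ru)$. Then $f_u<1$ on $[0,1/2]$ and $f_u(1)\ge1$. Also,
\begin{equation}\label{eq:mono}
f_u(r')-f_u(r)\ge(1-\delta)(r'-r)\qquad\text{for }r'\ge r\ge1/2 .
\end{equation}
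So $\{r\ge0:f_u(r)\le1\}$ is an interval $[0,\rho_V(u)]$, where $f_u(\rho_V(u))=1$ and $\sqrt{1-\delta}\le\rho_V(u)\le1$. This proves \eqref{eq:star}.

Finally, $|f_u(r)-f_{u'}(r)|\le\delta|u-u'|$ for $0\le r\le1$. Together with \eqref{eq:mono}, this gives
\[
|\rho_V(u)-\rho_V(u')|\le\frac{\delta}{1-\delta}\,|u-u'|\le\eps|u-u'|,
\]
which completes the proof. \qed

\section{Obstructions to further regularity}\label{sec:sharp}

\subsection{Solids of class $C^2$}

\begin{proposition}\label{prop:C2}
If $X\subset\R^n$ is a $C^2$ domain, then every compact set $K$ with the same shadows as $X$ contains a non-empty relatively open subset of $\partial X$.
\end{proposition}

\begin{proof}
The sets $K$ and $X$ have the same projections onto lines, and hence the same convex hull. So if a supporting hyperplane meets $X$ in exactly one point, that point belongs to $K$.

Let $p$ be a point of $X$ farthest from the origin. The principal curvatures of $\partial X$ are positive at $p$, so $\partial X$ is strictly convex in a neighborhood $U$ of $p$. The compact set $X\setminus U$ lies strictly on the inner side of the tangent hyperplane at $p$. The same is then true for the tangent hyperplane at every $p'\in\partial X$ sufficiently close to $p$. That hyperplane supports $X$ and meets it only at $p'$, so $p'\in K$.
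\end{proof}

\subsection{Notation}

For the rest of the paper, $2\le m<n$ and $K\subset\R^n$ is compact. Write points of $\R^n$ as $(y,z)\in\R^m\times\R^{n-m}$. For an $m\times(n-m)$ matrix $T$, put
\[
p_T(y,z)=y+Tz .
\]
The map $T\mapsto V=(\ker p_T)^\perp$ is a smooth chart of $G(n,m)$ that covers all but a null set. The set $p_T(K)$ is the image of $\pi_V(K)$ under a linear isomorphism. It is therefore enough to prove Theorem~\ref{thm:sharp} for the sets $p_T(K)$ and almost every $T$.

The \emph{upper envelope} of $p_T(K)$ is
\[
h_T(s)=\max\{t:\ (s,t)\in p_T(K)\},\qquad s\in\R^{m-1},
\]
where $\max\emptyset=-\infty$. It is upper semicontinuous in $(s,T)$. We say that a function $h$ of one variable is \emph{superdifferentiable} at $s$ if $h(s)$ is finite and, for some $q\in\R$,
\[
h(s')\le h(s)+q(s'-s)+o(|s'-s|)\qquad\text{as }s'\to s.
\]

\subsection{Points of the envelope with two preimages}

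The next lemma is a relative of the theorem of Ewald, Larman and Rogers \cite{elr}, which implies that the segments in the boundary of a convex body determine a null set of directions.

\begin{lemma}\label{lem:double}
Let $\Lambda\subset\R^{m-1}$ be a line. For almost every $T$, the following holds. If $h_T|_\Lambda$ is superdifferentiable at $s\in\Lambda$, then only one point of $K$ is mapped by $p_T$ to $(s,h_T(s))$.
\end{lemma}

\begin{proof}
Identify $\Lambda$ with $\R$. Two distinct points with the same image under $p_T$ differ in some coordinate $z_i$. So we may fix $i$ and rational numbers $a<b$, and consider the set $S$ of those $(s,T)$ for which $(s,h_T(s))$ has a preimage in $K\cap\{z_i\le a\}$ and a preimage in $K\cap\{z_i\ge b\}$. This means that the upper envelopes of these two compact sets are finite and equal to $h_T$ at $s$. Hence $S$ is a Borel set.

For positive integers $k,l$ and rational $q$, let $S(l,q,k)$ consist of those $(s,T)\in S$ for which
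\begin{equation}\label{eq:super}
h_T(s')-h_T(s)\le q(s'-s)+|s'-s|/l\qquad\text{whenever }|s'-s|\le1/k .
\end{equation}
This is also a Borel set, since the maximum of $h_T(s')-q(s'-s)-|s'-s|/l$ over these $s'$ is upper semicontinuous in $(s,T)$. Put
\[
S^*=\bigcap_l\bigcup_{q,k}S(l,q,k).
\]
If $(s,T)\in S$ and $h_T|_\Lambda$ is superdifferentiable at $s$, then $(s,T)\in S^*$. It remains to show that the projection of $S^*$ to the space of matrices is null.

Projections of Borel sets are Lebesgue measurable. By Fubini's theorem, we may therefore fix all entries of $T$ except the entry $\tau$ in position $(m,i)$, and show that the resulting set of values $\tau$ is null. We write $\tau$ in place of $T$. Increasing $\tau$ by $\sigma$ adds $\sigma z_i$ to the last coordinate of $p_T(y,z)$ and does not change the others. In particular, all the relevant $s$ lie in a fixed interval, of length $L$ say.

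Let $(s,\tau),(s',\tau')\in S$ with $\tau\le\tau'$. Using a preimage with $z_i\ge b$ for the first pair, and one with $z_i\le a$ for the second, we get
\[
h_{\tau'}(s)\ge h_\tau(s)+b(\tau'-\tau),\qquad h_\tau(s')\ge h_{\tau'}(s')-a(\tau'-\tau).
\]
Adding these inequalities gives
\begin{equation}\label{eq:mixed}
(b-a)(\tau'-\tau)\le\big(h_{\tau'}(s)-h_{\tau'}(s')\big)+\big(h_\tau(s')-h_\tau(s)\big).
\end{equation}
If $s=s'$, the right-hand side vanishes. So on $S$, the value of $\tau$ is a function of $s$. If both pairs belong to $S(l,q,k)$ and $|s-s'|\le1/k$, then \eqref{eq:super} bounds the right-hand side of \eqref{eq:mixed} by $2|s-s'|/l$.

Fix $l$. Divide $S^*$ into countably many disjoint Borel pieces, each of which lies in some $S(l,q,k)$ and has its $s$-coordinates in an interval of length $1/k$. The projections of the pieces to the $s$-axis are measurable and pairwise disjoint. On each of them, $\tau$ is a Lipschitz function of $s$ with constant $2/(l(b-a))$. Hence the set of values of $\tau$ has measure at most $2L/(l(b-a))$. Letting $l\to\infty$ proves the lemma.
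\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(1)}

For an invertible rational $m\times m$ matrix $A$, let $K_A=\{(Ay,z):(y,z)\in K\}$. Then $p_{AT}(K_A)=A\,p_T(K)$. For almost every $T$, the conclusion of Lemma~\ref{lem:double} holds for the set $K_A$ and the matrix $AT$, simultaneously for all such $A$ and all lines $\Lambda$ through two rational points. Fix such a $T$. We suppose that $D=p_T(K)$ is a Lipschitz domain without inward corners, and find an arc in $K$.

Let $p$ be a point of $D$ farthest from the origin. A Lipschitz graph remains one after a small linear change of coordinates. So there is a rational $A$ such that, near $Ap=(s_0,t_0)$, the set $AD$ is the region on or below the graph of a Lipschitz function $f$.

Let $e=A^{-1}e_m$. For small $t>0$ we have $p-te\in D$, so $|p-te|\le|p|$, and hence $\langle p,e\rangle>0$. Therefore $p+te\notin D$ for all $t>0$. In other words, no point of $AD$ lies vertically above $Ap$. By compactness, the upper envelope of $AD$ coincides with $f$ near $s_0$. From now on we write $K,T,D$ for $K_A,AT,AD$.

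Let $s$ be close to $s_0$, and let $\nu$ satisfy \eqref{eq:normal} at the point $(s,f(s))$. Near this point, $D$ contains an open cone around the downward direction, so $\nu_m>0$. Since $f$ is Lipschitz, \eqref{eq:normal} now shows that the restriction of $f$ to any line through $s$ is superdifferentiable at $s$.

Choose a short closed segment $I$ near $s_0$ with distinct rational endpoints. By Lemma~\ref{lem:double}, for each $s\in I$ there is a unique $x(s)\in K$ with $p_T(x(s))=(s,f(s))$. The map $s\mapsto x(s)$ is injective. It is continuous, because its graph is closed and $K$ is compact. Its image is an arc in $K$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(2)}

Let $U$ and $B$ be open balls in $\R^m$ with rational centers and radii, and with $0\notin B$. Let $\Gamma=\{tv:t>0,\ v\in B\}$. Denote by $G(U,\Gamma)$ the set of those $T$ for which no two points of $p_T(K)\cap U$ differ by a vector in $\Gamma$. This is a closed set of matrices. By the Lebesgue density theorem, almost every $T$ is a density point of each of the countably many sets $G(U,\Gamma)$ to which it belongs.

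Fix such a $T$, and suppose that $p_T(K)$ is a Lipschitz submanifold of dimension $1\le k<m$. We claim that $p_T$ is injective on $K$. Otherwise, two distinct points $x=(y,z)$ and $x'=(y',z')$ of $K$ have the same image $p$, and then $z\ne z'$. Near $p$, the set $p_T(K)$ lies in a Lipschitz graph of positive codimension. Hence $T\in G(U,\Gamma)$ for some $U\ni p$ and some $\Gamma$.

For every matrix $H$,
\[
p_{T+H}(x)-p_{T+H}(x')=H(z-z').
\]
The matrices $H$ with $H(z-z')\in\Gamma$ form a non-empty open cone. For all small $H$ in this cone, both points on the left lie in $U$, so $T+H\notin G(U,\Gamma)$. This is impossible at a density point, and the claim follows.

Thus $K$ is homeomorphic to the manifold $p_T(K)$, and so it contains an arc. \qed

\end{document}
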